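# A short proof of the quenched invariance principle for random conductance models with stable-like jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Kumagai and Wang proved that the random walk among independent conductances $w_{xy}|x-y|^{-d-\alpha}$ on $\mathbb Z_+^{d_1}\times\mathbb Z^{d_2}$ converges, in almost every environment, to the reflected $\alpha$-stable process. We give a short proof by showing that the resolvents converge uniformly. A single energy estimate disposes of the small jumps, and the maximum principle handles the boundary. No heat kernel, exit time or regularity estimate for the walk is needed. The proof removes three of the four original hypotheses and weakens the fourth.

## 1. The result

Let $d=d_1+d_2\ge1$ and $\alpha\in(0,2)$, and put
$$F=[0,\infty)^{d_1}\times\mathbb R^{d_2},\qquad \mathbb L=F\cap\mathbb Z^d,\qquad k(z)=|z|^{-d-\alpha}.$$
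Let $w_{xy}=w_{yx}\ge0$ be independent random variables with $\mathbb Ew_{xy}=1$, indexed by unordered pairs of distinct points of $\mathbb L$. Let $X$ be the Markov chain that jumps from $x$ to $y$ at rate $w_{xy}k(y-x)$. The total rate at each site has finite mean, so it is almost surely finite. The rescaled chain $X^n_t=n^{-1}X_{n^\alpha t}$ lives on $V_n=n^{-1}\mathbb L$.

Write $\nabla u(x,y)=u(y)-u(x)$. The *reflected $\alpha$-stable process* $Y$ is the conservative Feller process on $F$ with Dirichlet form
$$\mathcal E(u,v)=\frac12\iint_{F\times F}\nabla u\,\nabla v\;k(y-x)\,dx\,dy,\qquad \mathcal F=\{u\in L^2(F):\mathcal E(u,u)<\infty\};$$
see [6, Theorem 1.1] and [7, Theorem 1.2]. For $d_1=0$ it is the symmetric Lévy process with Lévy measure $k(z)\,dz$.

**Theorem 1.** *Suppose that*
$$\sup_{x\ne y}\mathbb E\,w_{xy}^s<\infty\quad\text{for some}\quad s>\max\Big\{\frac{2(d+1)}d,\ \frac{d+1}{2-\alpha}\Big\}.\tag{1}$$
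*Then, in almost every environment, $X$ does not explode and the following hold for every $T>0$.*

*(i) For every $g\in C_0(F)$,*
$$\sup_{t\le T}\ \sup_{x\in V_n}\big|E_xg(X^n_t)-E_xg(Y_t)\big|\to0 .$$

*(ii) Whenever $x_n\in V_n$ and $x_n\to x\in F$, the law of $X^n$ started at $x_n$ converges weakly, on the Skorokhod space $D([0,T];F)$, to the law of $Y$ started at $x$.*

### Previous work

Statement (ii) is the main theorem of Chen, Kumagai and Wang [4, Theorem 1.1]. They assume:

- $d>4-2\alpha$;
- $\sup\mathbb P(w_{xy}=0)<1/2$;
- $\sup\mathbb E[w_{xy}^{-2q};\,w_{xy}>0]<\infty$ for some $q>(d+2)/d$;
- condition (1), with $2(d+2)/d$ in place of $2(d+1)/d$.

Their proof passes through a Poincaré inequality, on-diagonal heat kernel bounds, the Bass–Nash entropy method, exit time estimates, a Krylov-type estimate, large-scale parabolic Hölder regularity, and the generalized Mosco convergence of [5]. We know of no other proof of the full statement.

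Chen, Chen, Kumagai and Wang [3] obtained rates for the $L^2$ convergence of resolvents on $\mathbb Z^d$, for bounded i.i.d. weights and without negative moments. In [2] they treated *balanced* environments on $\mathbb Z^d$, under (1) and $d>4-2\alpha$, by showing that the generators converge on smooth functions. For $\alpha<1$ that method does not need balance. It fails for conductances when $\alpha\ge1$, because the rescaled walk has a random local drift of order $n^{\alpha-1}$. Stable limits for the different model of long-range percolation are proved in [8] and [1].

### What is new

Theorem 1 contains [4, Theorem 1.1], as well as its variant for $\alpha<1$ in [4, Remark 1.2]. It drops the first three hypotheses above and weakens the fourth. We do not treat the abstract criteria on metric measure spaces that also appear in [4].

The main contribution is the proof. Lemma 2 uses only the symmetry of the rates. It shows that jumps shorter than $\delta$ can be absorbed in a corrector whose **supremum norm** is of order at most $(\delta^{2-\alpha}\log n)^{1/2}$. We may therefore take $\delta$ to be a negative power of $\log n$, and the law of large numbers handles all longer jumps. This proves the theorem on $\mathbb Z^d$. The boundary requires two more short lemmas.

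Several ingredients are classical:

- Perturbed test functions go back to Kurtz (see [9]), and resolvent correctors appear in [10].
- Testing an equation with a power of its solution is Moser's device, although we do not iterate it.
- Controlling displacement by reversibility alone is the idea behind the Carne–Varopoulos bound and the forward–backward martingale decomposition. The latter is applied to short jumps in [1].
- Lemma 6 is a Mosco-type argument in the spirit of [5].
- Lemma 7 uses the jump kernel at a maximum point, as in [12].

## 2. Notation and reduction to resolvents

Set $w_{xx}=1$ for convenience. The jump rates of $X^n$ are $c_n(x,y)=n^{-d}w_{nx,ny}k(y-x)$ for $x\neq y$, and we put $c_n(x,x)=0$. Sums over $x$ or $y$ run over $V_n$. Define
$$L_nu(x)=\sum_yc_n(x,y)\nabla u(x,y),\qquad \mathcal E_n(u,v)=\frac1{2n^d}\sum_{x,y}c_n\nabla u\,\nabla v,\qquad \langle u,v\rangle_n=\frac1{n^d}\sum_xuv .$$
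For bounded $u$ and finitely supported $v$, summation by parts gives
$$\mathcal E_n(u,v)=-\langle L_nu,v\rangle_n=-\langle u,L_nv\rangle_n.\tag{2}$$
The same identity holds for any smaller symmetric rates.

For $0<\delta<1$ let $k^\delta(z)=(|z|\vee\delta)^{-d-\alpha}$. Replacing $k$ by $k^\delta$ defines $c_n^\delta$, $L_n^\delta$, $\mathcal E_n^\delta$ and $\mathcal E^\delta$. Put also
$$L^\delta f(x)=\int_F\nabla f(x,y)\,k^\delta(y-x)\,dy .$$
We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(F)$. Functions on $F$ are restricted to $V_n$ without comment, and
$$h_n\rightrightarrows h\quad\text{means}\quad\sup_{V_n}|h_n-h|\to0 .$$
A *ball* is the intersection of $F$ with an open Euclidean ball centred in $F$.

Until non-explosion is proved, $X^n$ is killed at its explosion time. Let
$$R_nh(x)=\int_0^\infty e^{-t}E_xh(X^n_t)\,dt,\qquad Rh(x)=\int_0^\infty e^{-t}E_xh(Y_t)\,dt .$$
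We use the following standard facts about minimal Markov chains.

The transition function of $X^n$ is symmetric and substochastic. Hence it defines a strongly continuous contraction semigroup on $C_0(V_n)$, and $R_n$ is a symmetric kernel that contracts every $\ell^p$.

For bounded $h$ we have $(1-L_n)R_nh=h$. For finite $A\subset V_n$, let $R_n^Ah$ be the unique function that vanishes off $A$ and solves $(1-L_n)u=h$ on $A$. This is the resolvent of the chain killed on leaving $A$, so $R_n^Ah\to R_nh$ pointwise as $A\uparrow V_n$. In particular,
$$R_n(f-L_nf)=f\quad\text{for finitely supported }f.\tag{3}$$

We shall prove that, almost surely,
$$R_ng\rightrightarrows Rg\quad\text{for all }g\in C_0(F).\tag{$*$}$$
Since $R_n$ and $R$ are contractions, it suffices to treat a dense set of $g$.

**Proof that $(*)$ implies Theorem 1.** The Trotter–Kurtz theorem [9, Theorem 1.6.1] says that, for strongly continuous contraction semigroups on $C_0(V_n)$ and $C_0(F)$, the convergence $(*)$ implies (i).

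Let $\zeta$ be the explosion time of $X$. For $x\in\mathbb L$ and $g\in C_0(F)$ with $0\le g\le1$, (i) gives
$$P_x(\zeta>n^\alpha)\ge E_{x/n}\,g(X^n_1)\to E_0\,g(Y_1).$$
Letting $g\uparrow1$ shows that $P_x(\zeta=\infty)=1$.

For càdlàg Markov processes with convergent initial laws, convergence (i) to a Feller semigroup implies weak convergence in $D([0,\infty);F)$ [9, Theorem 4.2.11]. Since $Y$ almost surely does not jump at time $T$, (ii) follows. ∎

## 3. The key estimate

**Lemma 2.** *Let $c'$ be symmetric with $0\le c'\le c_n$, and let $f$ be finitely supported. Put*
$$L'f(x)=\sum_yc'(x,y)\nabla f(x,y),\qquad\Gamma(x)=\sum_yc'(x,y)\,\nabla f(x,y)^2 .$$
*Then, for every integer $m\ge2$,*
$$\|R_nL'f\|_\infty^2\le\frac m2\Big(\sum_x\Gamma(x)^m\Big)^{1/m}.$$

*Proof.* It suffices to bound $\phi=R_n^AL'f$ for finite $A$. By the mean value theorem, $\nabla(\phi^{2m-1})=a\,\nabla\phi$ with
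$$0\le a(x,y)\le2m\big(\phi(x)^{2m-2}+\phi(y)^{2m-2}\big).$$
On $A$ we have $\phi=L_n\phi+L'f$. Multiply by $\phi^{2m-1}$ and sum by parts. Using $c_n\ge c'$, and then $-(t^2+bt)\le b^2/4$, we get
$$\begin{aligned}
\sum_x\phi^{2m}&=-\frac12\sum_{x,y}a\,\big(c_n(\nabla\phi)^2+c'\,\nabla f\,\nabla\phi\big)\\
&\le\frac18\sum_{x,y}a\,c'\,(\nabla f)^2\ \le\ \frac m2\sum_x\phi^{2m-2}\,\Gamma .
\end{aligned}$$
Hölder's inequality now gives $\|\phi\|_{\ell^{2m}}^2\le\frac m2\|\Gamma\|_{\ell^m}$, where the norms refer to counting measure. Finally, $\|\phi\|_\infty\le\|\phi\|_{\ell^{2m}}$. ∎

## 4. Test functions

Let $\mathcal D$ be the set of compactly supported functions $f$ on $F$, smooth up to the boundary, for which there is $\rho\in(0,1)$ such that
$$\partial_if(x)=0\quad\text{whenever } i\le d_1\text{ and }x_i<\rho .$$
If $d_1=0$, then $\mathcal D=C_c^\infty(\mathbb R^d)$.

**Lemma 3.** *The set $\mathcal D$ is dense in $C_0(F)$ and in the Hilbert space $\mathcal F$. For $f\in\mathcal D$, the functions $L^\delta f$ converge as $\delta\to0$, uniformly and in $L^2$, to a function $Lf\in C_0(F)\cap L^2(F)$. Moreover $\mathcal E(v,f)=-\langle v,Lf\rangle$ for all $v\in\mathcal F$.*

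*Proof.* Restrictions to $F$ of functions $f\in C_c^\infty(\mathbb R^d)$ are dense in $C_0(F)$. They are also dense in $\mathcal F$, since even reflection extends each element of $\mathcal F$ to an element of $H^{\alpha/2}(\mathbb R^d)$.

Take a smooth $\psi\ge0$ with $\psi(t)=0$ for $t\le1$ and $\psi(t)=t$ for $t\ge2$. Given $f$ as above, replace each variable $x_i$, $i\le d_1$, by $\rho\psi(x_i/\rho)$. This gives $f_\rho\in\mathcal D$. As $\rho\to0$, $f_\rho\to f$ uniformly on $F$, with uniformly bounded supports and Lipschitz constants. By dominated convergence, $f_\rho\to f$ in $\mathcal F$ too.

Now let $f\in\mathcal D$ and $\delta'<\delta<\rho$. The kernel $k^{\delta'}-k^\delta$ is radial, lies between $0$ and $k$, and vanishes for $|z|\ge\delta$. For each $x\in F$ and each $i$, either $\partial_if(x)=0$, or the set $\{z:|z|<\delta,\ x+z\in F\}$ is invariant under $z_i\mapsto-z_i$. So the linear term in the Taylor expansion of $f$ integrates to zero, and
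$$|L^{\delta'}f-L^\delta f|\le C\int_{|z|<\delta}|z|^2k(z)\,dz\le C'\delta^{2-\alpha}.$$
This difference vanishes outside a fixed compact set, and $L^\delta f\in C_0\cap L^2$. The convergence follows. For the last claim, let $\delta\to0$ in $\mathcal E^\delta(v,f)=-\langle v,L^\delta f\rangle$. ∎

## 5. The law of large numbers

This is the only section that uses independence and (1). For $n\ge3$, define $\delta_n\in(0,1)$ by
$$\delta_n^{2-\alpha}=(\log n)^{-2}.$$
Put $\kappa=(1+\sup\mathbb Ew_{xy}^2)^{-1}>0$.

**Lemma 4.** *Fix $f\in\mathcal D$, $\delta\in(0,1)$ and a ball $B$. Almost surely:*

*(a) $L_n^\delta f\rightrightarrows L^\delta f$ and $L_n^{\delta_n}f\rightrightarrows Lf$;*

*(b) $\displaystyle(\log n)\max_{x\in B\cap V_n}\ \sum_{y:|y-x|<\delta_n}c_n(x,y)|y-x|^2\to0$;*

*(c) $\displaystyle\liminf_n\ \min_{x\in B\cap V_n}\ n^{-d}\sum_{y\in B}(w_{nx,ny}\wedge1)\ge\kappa|B|$.*

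*Proof.* Let $\beta=\min\{d/2,\,2-\alpha\}$. By (1), $s\beta>d+1$ and $s>2$. Let $\xi_{xy}$ be either $w_{xy}$ or $w_{xy}\wedge1$, minus its mean. Suppose that deterministic coefficients $a_n(x,y)$, summable in $y$, satisfy
$$\sigma_n(x):=\Big(\sum_ya_n(x,y)^2\Big)^{1/2}\le n^{-\beta+o(1)}(1+|x|)^{-d}\tag{4}$$
uniformly in $x$. Put $S_n(x)=\sum_ya_n(x,y)\xi_{nx,ny}$. The Marcinkiewicz–Zygmund and Minkowski inequalities give
$$\mathbb E|S_n(x)|^s\le C\,\mathbb E\Big(\sum_ya_n(x,y)^2\xi_{nx,ny}^2\Big)^{s/2}\le C'\sigma_n(x)^s .$$
Thus $\mathbb E\sum_x|S_n(x)|^s\le n^{d-s\beta+o(1)}$, which is summable in $n$. Hence $S_n\rightrightarrows0$ almost surely. In each of the three cases it remains to check (4) and to compute the mean.

(a) Let $\eta$ be $\delta$ or $\delta_n$, so that $1/\eta=n^{o(1)}$. Take
$$a_n(x,y)=n^{-d}G(x,y),\qquad G(x,y)=\nabla f(x,y)\,k^\eta(y-x).$$
The function $G$ vanishes unless $x$ or $y$ lies in $\operatorname{supp}f$. Hence $|G(x,y)|\le n^{o(1)}(1+|x|)^{-d}(1+|y|)^{-d}$, which gives (4) because $\beta\le d/2$.

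The mean $\sum_ya_n(x,y)$ is a Riemann sum for $L^\eta f(x)$. The function $G(x,\cdot)$ is Lipschitz, with gradient at most $n^{o(1)}(1+|y-x|)^{-d-\alpha}$. So the error in the Riemann sum is at most $n^{-1+o(1)}$, uniformly in $x$. Finally, $L^{\delta_n}f\to Lf$ uniformly by Lemma 3.

(b) Take $a_n(x,y)=(\log n)\,n^{-d}|y-x|^{2-d-\alpha}$ if $x\in B$ and $0<|y-x|<\delta_n$, and $a_n(x,y)=0$ otherwise. The mean is at most $C\delta_n^{2-\alpha}\log n$, which tends to $0$. Condition (4) holds because $B$ is bounded and
$$\sigma_n(x)^2\le C(\log n)^2\,n^{2\alpha-4}\sum_{j=1}^nj^{3-d-2\alpha}\le n^{-2\beta+o(1)}.$$

(c) Take $a_n(x,y)=n^{-d}\mathbf 1_{\{x,y\in B\}}$, which satisfies (4). For $w=w_{xy}$, write $w=(w\wedge1)(w\vee1)$. Cauchy–Schwarz gives
$$1=(\mathbb Ew)^2\le\mathbb E[w\wedge1]\,(1+\mathbb Ew^2).$$
So the mean is at least $\kappa\,n^{-d}\#(B\cap V_n)$, which tends to $\kappa|B|$. ∎

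## 6. Convergence on test functions, and the theorem on $\mathbb Z^d$

**Proposition 5.** *For each $f\in\mathcal D$, almost surely $R_n(f-Lf)\rightrightarrows f$.*

*Proof.* By (3),
$$R_n(f-Lf)-f=R_n\big(L_nf-L_n^{\delta_n}f\big)+R_n\big(L_n^{\delta_n}f-Lf\big).$$
The second term tends to zero uniformly, by Lemma 4(a).

To the first term apply Lemma 2 with $c'=c_n-c_n^{\delta_n}$ and $m=\lceil\log n\rceil$. Since $c'(x,y)=0$ for $|y-x|\ge\delta_n$, the function $\Gamma$ is supported in a fixed ball, hence on at most $Cn^d$ sites. Since $f$ is Lipschitz, Lemma 4(b) gives $(\log n)\|\Gamma\|_\infty\to0$. Therefore
$$\big\|R_n(L_nf-L_n^{\delta_n}f)\big\|_\infty^2\le\frac m2\,(Cn^d)^{1/m}\|\Gamma\|_\infty\le C'(\log n)\|\Gamma\|_\infty\to0 .\qquad∎$$

If $d_1=0$, then $\mathcal D=C_c^\infty(\mathbb R^d)$ is a core for the generator of the Lévy process $Y$ [11, Theorem 31.5]. Thus $(1-L)\mathcal D$ is dense in the separable space $C_0(\mathbb R^d)$, and $R(f-Lf)=f$. Applying Proposition 5 to countably many $f$ gives $(*)$. **This proves Theorem 1 on $\mathbb Z^d$.**

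## 7. The boundary

For general $d_1$ we avoid the question of whether $\mathcal D$ is a core for the generator. We first prove $L^2$ convergence, and then upgrade it by the maximum principle.

Choose a countable set $\mathcal D_0\subset\mathcal D$ that is dense in $C_0(F)$ and in $\mathcal F$, hence also in $L^2(F)$. Fix an environment in which Lemma 4 and Proposition 5 hold for all $f\in\mathcal D_0$, all rational $\delta$, and all balls with rational centre and radius. Almost every environment has this property, and the rest of the proof is deterministic.

We regard a function on $V_n$ as a function on $F$ that is constant on each cube $x+[0,1/n)^d$, $x\in V_n$.

**Lemma 6.** *If $g\in C_c(F)$, then $u_n=R_ng$ converges to $Rg$ in $L^2(F)$.*

*Proof.* The sequence $u_n$ is bounded in $L^1(F)$ and in $L^2(F)$. Take any subsequence along which $u_n$ converges weakly in $L^2$, with limit $u$. It suffices to show that $u=Rg$ and that this convergence is strong. By the $L^1$ bound,
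$$\langle u_n,h_n\rangle_n\to\langle u,h\rangle\quad\text{whenever }h_n\rightrightarrows h\in C_0(F)\cap L^2(F).\tag{5}$$

For $f\in\mathcal D_0$ and rational $\delta$, the inequality $a^2\ge(2a-b)b$, together with (2), (5) and Lemma 4(a), gives
$$\mathcal E_n(u_n,u_n)\ge\mathcal E_n^\delta(2u_n-f,f)=-\langle2u_n-f,L_n^\delta f\rangle_n\to\mathcal E^\delta(2u-f,f).$$
The form $\mathcal E^\delta$ is continuous on $L^2$, because $k^\delta$ is integrable. Letting $f\to u$ in $L^2$, and then $\delta\downarrow0$, we obtain $\liminf\mathcal E_n(u_n,u_n)\ge\mathcal E(u,u)$.

Applying (2) to $R_n^Ag$ and using Fatou's lemma gives $\|u_n\|_2^2+\mathcal E_n(u_n,u_n)\le\langle g,u_n\rangle_n$. Hence
$$\limsup\|u_n\|_2^2+\mathcal E(u,u)\le\langle g,u\rangle.\tag{6}$$
In particular, $u\in\mathcal F$.

By symmetry of $R_n$, for $f\in\mathcal D_0$ we have $\langle u_n,f-Lf\rangle_n=\langle g,R_n(f-Lf)\rangle_n$. Pass to the limit using (5), Proposition 5 and Lemma 3:
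$$\langle u,f\rangle+\mathcal E(u,f)=\langle g,f\rangle .$$
By density this holds for all $f\in\mathcal F$, which means that $u=Rg$. Taking $f=u$ and comparing with (6) gives $\limsup\|u_n\|_2\le\|u\|_2$. So the convergence is strong. ∎

**Lemma 7.** *Let $h\in C_0(F)$, $v_n=R_nh$ and $\varepsilon>0$. If $\#\{x\in V_n:v_n(x)>\varepsilon\}=o(n^d)$, then $\limsup_n\sup v_n\le\varepsilon$.*

*Proof.* Suppose that $\sup v_n\ge\varepsilon+\gamma$ along a subsequence, for some $\gamma>0$. Since $v_n\in C_0(V_n)$, the supremum is attained at some $z_n$. At that point the equation $(1-L_n)v_n=h$ reads
$$v_n(z_n)+\sum_yc_n(z_n,y)\big(v_n(z_n)-v_n(y)\big)=h(z_n).\tag{7}$$
Every term on the left is nonnegative, so $h(z_n)\ge\varepsilon$. Hence $(z_n)$ is bounded, and we may assume that $z_n\to z\in F$.

Let $B$ be a rational ball of radius $r$ containing $z$. In (7), keep only those $y\in B$ with $v_n(y)\le\varepsilon$. For large $n$ this gives
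$$\|h\|_\infty\ge\gamma\,(2r)^{-d-\alpha}\,n^{-d}\Big(\sum_{y\in B}(w_{nz_n,ny}\wedge1)-\#\{v_n>\varepsilon\}\Big).$$
Letting $n\to\infty$ and using Lemma 4(c),
$$\|h\|_\infty\ge\gamma\kappa\,(2r)^{-d-\alpha}|B|\ge c\,r^{-\alpha},$$
with $c>0$ independent of $r$. This is false for small $r$. ∎

**Proof of $(*)$.** Let $g\in C_c(F)$ and $\varepsilon>0$. Since $Rg\in C_0(F)$, there is $f\in\mathcal D_0$ with $\|Rg-f\|_\infty<\varepsilon$. Put $h=g-(f-Lf)\in C_0(F)$. Then
$$R_nh=(R_ng-Rg)+(Rg-f)+\big(f-R_n(f-Lf)\big).\tag{8}$$
The first term tends to zero in $L^2$ by Lemma 6. The second has supremum norm less than $\varepsilon$. The third tends to zero uniformly by Proposition 5. By Chebyshev's inequality, $|R_nh|>\varepsilon$ on only $o(n^d)$ sites.

Lemma 7, applied to $h$ and to $-h$, gives $\limsup\|R_nh\|_\infty\le\varepsilon$. Using (8) again,
$$\limsup_n\ \sup_{V_n}|R_ng-Rg|\le2\varepsilon .$$
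Since $\varepsilon$ is arbitrary and $C_c(F)$ is dense in $C_0(F)$, this proves $(*)$, and with it Theorem 1. ∎
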